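\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{times}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{rmk}[thm]{Remark}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fo}{\mathfrak{o}}

\begin{document}
\title{An unboundedness result on automorphism groups of proper rigid analytic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
If $X$ is a projective variety or a compact K\"ahler manifold, the finite subgroups of $\Aut(X)/\Aut^{0}(X)$ have bounded order, and this is what extends Jordan's theorem to $\Aut(X)$. We prove that this boundedness fails for smooth proper rigid analytic varieties. For every prime $p$ we construct a fivefold over $\mathbb{C}_{p}$ whose group of components contains $\Q_{p}/\Z_{p}$. It is built from smooth proper rigid varieties which have no nonzero vector fields and on which $\GL_{n}(\Z[1/p])/p^{\Z}$ acts faithfully. We also obtain a group of components with a finitely presented subgroup that is not residually finite.
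\end{abstract}
\noindent \textbf{Mathematics Subject Classification (MSC 2020):} 14G22, 14J50, 32M05, 14L15.\par

\section{Introduction}
Let $X$ be a compact connected analytic manifold, over the complex numbers or over $\mathbb{C}_{p}$. The automorphisms of $X$ which can be deformed to the identity form a normal subgroup $\Aut^{0}(X)$ of $\Aut(X)$. We write $\Pi(X)=\Aut(X)/\Aut^{0}(X)$ for the group of components.\par
Suppose first that $X$ is complex and K\"ahler. By Fujiki \cite{fujiki} and Lieberman \cite{lieberman}, $\Pi(X)$ acts on $H^{2}(X,\Z)$ with finite kernel. It need not be finitely generated \cite{lesieutre,doyz}, but Minkowski's theorem bounds the orders of its finite subgroups. Such a bound reduces the Jordan property of $\Aut(X)$ to that of a connected group. In this way Meng and Zhang \cite{mengzhang} prove that $\Aut(X)$ is Jordan for projective varieties in characteristic $0$, and Kim \cite{kim} does so for compact K\"ahler varieties. For manifolds in Fujiki's class, the Jordan property is due to Meng, Perroni and Zhang \cite{mpz} and the boundedness to Jia and Meng \cite{jiameng}. Prokhorov and Shramov \cite{ps} prove the Jordan property for all compact complex surfaces; see \cite{bz} for a survey. These results lead to the question: is compactness alone enough to bound the finite subgroups of $\Pi(X)$? As far as we know, it has not been answered either for compact complex manifolds or for smooth proper rigid analytic varieties.\par
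We show that for rigid varieties the answer is negative:
\begin{thm}[Corollary \ref{main_cor}]\label{intro_1}
For every prime $p$ there is a connected smooth proper rigid analytic variety $Y$ of dimension $5$ over $\mathbb{C}_{p}$ such that $\Aut^{0}(Y)\cong\mathbb{C}_{p}^{\times}$, and such that $\Aut(Y)$ contains a subgroup isomorphic to $\Q_{p}/\Z_{p}$ which meets $\Aut^{0}(Y)$ trivially. In particular the finite subgroups of $\Pi(Y)$ have unbounded order.
\end{thm}
We do not settle the question for complex manifolds. Nor do we decide whether $\Aut(X)$ is always Jordan, in either category: the finite groups in Theorem \ref{intro_1} are abelian. The theorem does show that for rigid varieties the usual reduction to $\Aut^{0}(X)$ is impossible.\par
The proof has three steps. First, we show that multiplication by $p$ embeds a disc bundle in the universal vector extension of a supersingular elliptic curve as a relatively compact subset of itself. Second, we remove the attractor of this contraction from the $n$-th power of the disc bundle and divide by the contraction. The result is a proper variety $X_{n}$ without nonzero vector fields, on which $\GL_{n}(\Z[1/p])/p^{\Z}$ acts faithfully (Theorem \ref{main_thm}). Third, we form a bundle over a Tate curve with fiber $X_{2}$ and with an elementary matrix as monodromy. The $p$-power roots of this matrix become torsion in the group of components.\par
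Several ingredients are known. The failure of $p$-power torsion points to be integral on the universal vector extension is measured by the Hodge--Tate map, as observed by Coleman \cite{coleman}; compare also the map from the universal cover of a $p$-divisible group to its universal vector extension in \cite{sw}. We give a direct proof of the case we need. The non-archimedean geometry of this extension is studied by Maculan \cite{maculan}. Dividing by a contraction is the construction of Hopf and Kato \cite{kato}. The surface $X_{1}$ is a natural $p$-adic counterpart of Inoue's surfaces \cite{inoue}, and we claim no priority for it. Mapping tori of maps with many roots are used by Mundet i Riera \cite{mundet} to obtain large cyclic actions on topological manifolds.\par
In the last section we apply the same construction to obtain larger groups of components.

\subsection*{Notation and Convention}
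We fix a prime $p$ and put $C=\mathbb{C}_{p}$, with $|p|=1/p$. The valuation ring of a complete extension $L$ of $C$ is denoted by $\fo_{L}$, and $\fo=\fo_{C}$.
\begin{enumerate}
\item Analytic spaces are taken in the sense of Berkovich. A \emph{manifold} is a Hausdorff smooth $C$-analytic space; smoothness includes the absence of boundary. Manifolds are separated, and the compact ones are exactly the spaces attached to smooth proper rigid spaces over $C$ (\S\S1.4--1.6 of \cite{ber93}, and \cite{temkin}).
\item We use the following standard facts (see \cite{ber93,ducros}). The $C$-points of a manifold are dense. Products of connected manifolds are connected. Analytic functions on a compact connected manifold are constant. A proper closed analytic subset of a connected manifold has empty interior. Hence a morphism of manifolds with connected source and zero differential is constant.
\item If a discrete group $\Delta$ acts freely and properly on a manifold $M$, then $M/\Delta$ is a manifold, and $M\rightarrow M/\Delta$ is a topological covering and a local isomorphism. When $M$ is connected, $\Delta$ is the full group of automorphisms of $M$ over $M/\Delta$. Manifolds are locally contractible \cite{ber99}, so a connected manifold has a topological universal covering, which is again a manifold.
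\item A \emph{family of automorphisms} of a compact manifold $X$ is an automorphism $f$ of $S\times X$ over a connected manifold $S$. We define $\Aut^{0}(X)$ as the normal subgroup of $\Aut(X)$ generated by the elements $f_{s}f_{s'}^{-1}$, for all families $f$ and all $s,s'\in S(C)$. If the automorphism functor of $X$ is represented by an analytic group, this is the group of $C$-points of its identity component.
\item A group is \emph{Jordan} if its finite subgroups have abelian normal subgroups of uniformly bounded index.
\end{enumerate}

\section{The main construction}
Our reference for universal vector extensions is \cite{mm}. Supersingular elliptic curves over $\mathbb{F}_{p}$ exist for every $p$. We lift one of them to an elliptic curve $\cE$ over $\Z_{p}$, with zero section $O$. Let $\cG$ be the group scheme over $\Z_{p}$ which classifies line bundles of degree $0$ on $\cE$, rigidified along $O$ and equipped with a connection. After choosing a generator of $H^{0}(\cE,\Omega^{1})$ we have an exact sequence
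\[0\rightarrow\mathbb{G}_{a}\rightarrow\cG\xrightarrow{\ \pi\ }\cE\rightarrow 0,\]
and this is the universal vector extension of $\cE$. In particular $\pi$ is a $\mathbb{G}_{a}$-torsor whose class in $H^{1}(\cE_{C},\cO)$ is nonzero. We write $E$ and $G$ for the analytifications of $\cE_{C}$ and $\cG_{C}$. Multiplication by $p$ is a finite \'etale Galois covering $[p]:G\rightarrow G$ with group $G[p]\cong E[p]$.\par
Cover $\cE$ by finitely many affine open subschemes over which $\pi$ is trivial, and fix trivializations over $\Z_{p}$. Let $V_{i}\subset E$ be the affinoid domain of points which specialize into the $i$-th open subscheme. The $V_{i}$ cover $E$, and $\pi^{-1}(V_{i})=V_{i}\times\mathbb{A}^{1}$ with a fiber coordinate $y_{i}$. The differences $y_{i}-y_{j}$ are functions on $V_{i}\cap V_{j}$ bounded by $1$. Therefore
\[N=\max(1,|y_{i}|)\]
is a well defined continuous proper function on $G$. For a complete extension $L$ of $C$ and a real number $r\geq 1$ we have
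\begin{equation}\label{balls}
\{x\in G(L)\mid N(x)\leq r\}=\cG(\fo_{L})+\{v\in\mathbb{G}_{a}(L)\mid |v|\leq r\},
\end{equation}
because $E(L)=\cE(\fo_{L})$. In particular the set \eqref{balls} is a subgroup of $G(L)$.

\begin{lem}\label{no_torsion}
The group $\cG(\fo)$ has no element of order $p$. Equivalently, $N(a)>1$ for every nonzero $a\in G[p]$.
\end{lem}
\begin{proof}
Suppose that $(\mathcal{M},\nabla)\in\cG(\fo)$ has order $p$. Write $\mathcal{M}=\cO(P-O)$, where $P\in\cE(\fo)$ is killed by $p$. We have $P\neq O$, since $\mathbb{G}_{a}(\fo)$ is torsion free. Let $t$ be a parameter over $\Z_{p}$ for the formal group of $\cE$. The reduction is supersingular, so $P$ lies in the formal group. The series $[p](t)/t\in\Z_{p}[[t]]$ has constant term $p$ and Weierstrass degree $p^{2}-1$, and so
\begin{equation}\label{size}
|t(P)|=p^{-1/(p^{2}-1)}.
\end{equation}

Let $W\subset\cE_{\fo}$ be the complement of the sections $O$ and $P$. Over $W$ the bundle $\mathcal{M}$ is generated by the section $1$, and $\nabla(1)=\eta\otimes 1$ for some $\eta\in\Omega^{1}(W)$. By assumption $\mathcal{M}^{\otimes p}$ has a horizontal generator. Write it as $f^{-1}\cdot 1^{\otimes p}$. Then $f$ has divisor $p(P)-p(O)$ on $\cE_{\fo}$. Thus $f\in H^{0}(\cE_{\fo},\cO(pO))$, $f$ is a unit on $W$, and $f$ vanishes at the point $P$ of the generic fiber. Horizontality gives
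\[df=pf\eta\quad\text{on }W.\]
The open set $W$ is the complement of a relative effective Cartier divisor, so it remains schematically dense modulo $p$. Hence $df$ is divisible by $p$ in $H^{0}(\cE_{\fo},\Omega^{1}((p+1)O))$.\par
Now consider the map of finite free $\fo$-modules
\[d:H^{0}(\cE_{\fo},\cO(pO))/\fo\rightarrow H^{0}(\cE_{\fo},\Omega^{1}((p+1)O)).\]
It is injective over the residue field. Indeed, a section of $\cO(pO)$ on the special fiber with zero differential is the $p$-th power of a section of $\cO(O)$, and such a section is constant. Therefore $d$ is split injective, and
\[f=c+pf_{1},\qquad c\in\fo,\quad f_{1}\in H^{0}(\cE_{\fo},\cO(pO)).\]
Since $f$ is a unit on $W$, we have $|c|=1$. Since $t^{p}f_{1}\in\fo[[t]]$, equation \eqref{size} gives $|f_{1}(P)|\leq p^{p/(p^{2}-1)}<p$. It follows that $|f(P)|=1$, which contradicts $f(P)=0$.
\end{proof}

By Lemma \ref{no_torsion} we can fix $\rho$ with $1<\rho\leq p$ and $\rho\leq N(a)$ for all nonzero $a\in G[p]$. Put
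\[B=\{N\leq 1\},\qquad U=\{N<\rho\}.\]
Then $B$ is compact, $U$ is open in $G$, and $B\subsetneq U$. By \eqref{balls}, $U$ is a subgroup of $G$.

\begin{lem}\label{contraction}
The map $[p]:U\rightarrow U$ is an open immersion with image contained in $B$. The manifolds $U$ and $U\setminus[p]^{k}(B)$, $k\geq 0$, are connected.
\end{lem}
\begin{proof}
The inclusion $[p](U)\subset B$ follows from \eqref{balls} and $\rho\leq p$. As $U$ is a subgroup containing no nonzero point of $G[p]$, its translates by $G[p]$ are pairwise disjoint. So the Galois covering $[p]$ restricts to an open immersion on $U$.\par
Let $L$ be a complete algebraically closed extension of $C$ and let $e\in E(L)$. The fiber of $U$ over $e$ is the open disc of radius $\rho$ over $L$. There are finitely many $e'\in E(L)$ with $p^{k}e'=e$. In fiber coordinates, $[p]^{k}$ maps the fiber of $G$ over such an $e'$ to the fiber over $e$ by $y\mapsto p^{k}y+b$, with $|b|\leq 1$. Hence the fiber of $U\setminus[p]^{k}(B)$ over $e$ is an open disc with finitely many smaller closed discs removed, which is nonempty and connected. The topological fibers of $U\rightarrow E$ and of $U\setminus[p]^{k}(B)\rightarrow E$ are continuous images of these geometric fibers, so they are nonempty and connected. Both maps are smooth, hence open, and $E$ is connected. The second assertion follows.
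\end{proof}

We now make the contraction invertible. Take copies $U_{k}$, $k\geq 0$, of $U$ and embed $U_{k}$ into $U_{k+1}$ by $[p]$. The increasing union
\[\cU=\bigcup_{k\geq 0}U_{k}\]
is a connected manifold, and we identify $U$ with $U_{0}$. The maps $[p]$ on the $U_{k}$ define an endomorphism $\varphi$ of $\cU$. It maps $U_{k+1}$ isomorphically onto $U_{k}$, so it is an automorphism and $U_{k}=\varphi^{-k}(U)$.\par
Let $n\geq 1$. Integral $n\times n$ matrices act on the groups $U_{k}^{n}$, compatibly with the embeddings, and hence on $\cU^{n}$. The scalar matrix $p$ acts by the automorphism $(\varphi,\ldots,\varphi)$, which we again denote by $\varphi$. The action therefore extends to matrices over $\Z[1/p]$, and $\GL_{n}(\Z[1/p])$ acts on $\cU^{n}$ by automorphisms. By Lemma \ref{contraction} we have
\begin{equation}\label{nested}
\varphi(U^{n})\subset B^{n}\subset U^{n}.
\end{equation}
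Define
\[\Lambda_{n}=\bigcap_{k\geq 0}\varphi^{k}(U^{n})=\bigcap_{k\geq 0}\varphi^{k}(B^{n}),\qquad D_{n}=\cU^{n}\setminus\Lambda_{n}.\]
The set $\Lambda_{n}$ is compact, and $\varphi(\Lambda_{n})=\Lambda_{n}$. An integral matrix maps each $\varphi^{k}(U^{n})$ into itself, and so maps $\Lambda_{n}$ into itself. Consequently $\GL_{n}(\Z[1/p])$ preserves $\Lambda_{n}$ and the nonempty open set $D_{n}$.

\begin{lem}\label{quotient}
The manifold $D_{n}$ is connected. The group $\varphi^{\Z}$ acts on it freely and properly, with compact quotient.
\end{lem}
\begin{proof}
The set $U\setminus\Lambda_{1}$ is the increasing union of the sets $U\setminus[p]^{k}(B)$, and $D_{1}$ is the increasing union of the sets $\varphi^{-k}(U\setminus\Lambda_{1})$. So $D_{1}$ is connected by Lemma \ref{contraction}. In general $D_{n}$ is the union of the connected manifolds $\cU^{i-1}\times D_{1}\times\cU^{n-i}$, $1\leq i\leq n$, all of which contain $D_{1}^{n}$. Hence $D_{n}$ is connected.\par
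Let $K\subset D_{n}$ be compact. There are $a,b\geq 0$ with $K\subset\varphi^{-a}(U^{n})$ and $K\cap\varphi^{b}(B^{n})=\emptyset$. For $j>a+b$, \eqref{nested} gives
\[\varphi^{j}(K)\subset\varphi^{b+1}(U^{n})\subset\varphi^{b}(B^{n}),\]
so $\varphi^{j}(K)\cap K=\emptyset$. Thus the action is proper. Its stabilizers are finite subgroups of $\Z$, so it is free.\par
For $x\in D_{n}$, the point $\varphi^{j}(x)$ lies in $B^{n}$ for $j\gg 0$ and outside $B^{n}$ for $j\ll 0$. For the least $j$ with $\varphi^{j}(x)\in B^{n}$ we get
\[\varphi^{j}(x)\in B^{n}\setminus\varphi(B^{n})\subset B^{n}\setminus\varphi^{2}(U^{n}).\]
The last set is a compact subset of $D_{n}$. It meets every orbit, so the quotient is compact.
\end{proof}

Let $\partial,\partial'$ be a basis of the invariant vector fields on $G$, where $\partial=\partial/\partial y_{i}$ is tangent to the fibers of $\pi$. The differential of $[p]$ multiplies invariant vector fields by $p$. Hence the fields $p^{k}\partial$ and $p^{k}\partial'$ on $U_{k}$ glue to a frame of the tangent bundle of $\cU$, which extends the frame $(\partial,\partial')$ on $U$. Taking products we get a frame $\partial_{1},\ldots,\partial_{2n}$ on $\cU^{n}$. In this frame the differential of $\gamma\in\GL_{n}(\Z[1/p])$ is the constant matrix $\gamma\otimes I_{2}$. In particular $\varphi_{*}\partial_{j}=p\partial_{j}$.

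\begin{lem}\label{functions}
An analytic function $f$ on $D_{n}$ with $f\circ\varphi=pf$ is zero.
\end{lem}
\begin{proof}
Applying $\partial_{j}$ to the equation gives $(\partial_{j}f)\circ\varphi=\partial_{j}f$. So $\partial_{j}f$ descends to the compact connected manifold $D_{n}/\varphi^{\Z}$, and it is constant.\par
Assume first that $n=1$, and put $\lambda=\partial f\in C$. The manifold $D_{1}$ contains $U\setminus B$, whose part over $V_{i}$ is $V_{i}\times\{1<|y_{i}|<\rho\}$. There $f$ is a Laurent series in $y_{i}$ with coefficients in $\cO(V_{i})$ and with derivative $\lambda$. So
\[f=a_{i}+\lambda y_{i},\qquad a_{i}\in\cO(V_{i}).\]
On $V_{i}\cap V_{j}$ we get $\lambda(y_{i}-y_{j})=a_{j}-a_{i}$. The cocycle $(y_{i}-y_{j})$ represents the class of the torsor $\pi$, which is nonzero in $H^{1}(E,\cO)$ by GAGA. Hence $\lambda=0$, and the $a_{i}$ glue to a function on $E$, which is constant. Thus $f$ is constant on $U\setminus B$, and so on the connected manifold $D_{1}$. The equation $f\circ\varphi=pf$ now forces $f=0$.\par
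For general $n$, embed $D_{1}$ into $D_{n}$ by $x\mapsto(0,\ldots,x,\ldots,0)$, in each of the $n$ possible ways. These embeddings commute with $\varphi$, so $f$ vanishes on their images by the case $n=1$. Each $\partial_{j}$ is tangent to one of the images, so all the constants $\partial_{j}f$ vanish. Again $f$ is constant, hence zero.
\end{proof}

\begin{thm}\label{main_thm}
For every $n\geq 1$, the quotient $X_{n}=D_{n}/\varphi^{\Z}$ is a compact connected manifold of dimension $2n$ with the following properties:
\begin{enumerate}
\item $X_{n}$ has no nonzero vector field.
\item The group $\GL_{n}(\Z[1/p])/p^{\Z}$ acts faithfully on $X_{n}$.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma \ref{quotient}, $X_{n}$ is a compact connected manifold. It is locally isomorphic to $G^{n}$, so it has dimension $2n$.\par
A vector field on $X_{n}$ pulls back to a $\varphi$-invariant field $\sum f_{j}\partial_{j}$ on $D_{n}$. Since $\varphi_{*}\partial_{j}=p\partial_{j}$, invariance means that $f_{j}\circ\varphi=pf_{j}$ for all $j$. The first assertion follows from Lemma \ref{functions}.\par
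The action of $\GL_{n}(\Z[1/p])$ on $D_{n}$ commutes with $\varphi$, so it descends to $X_{n}$. If $\gamma$ acts trivially on $X_{n}$, it acts on $D_{n}$ as $\varphi^{k}$ for some $k\in\Z$. Comparing differentials in the frame $(\partial_{j})$ gives $\gamma=p^{k}$.
\end{proof}

The last step of the construction allows us to divide a group of automorphisms by a finitely generated free abelian subgroup of its center.

\begin{prop}\label{suspension}
Let $X$ be a compact connected manifold with no nonzero vector field. Let $\Gamma$ be a subgroup of $\Aut(X)$, and let $Z\cong\Z^{r}$ be a central subgroup of $\Gamma$ with basis $g_{1},\ldots,g_{r}$. Let $T$ be the analytic torus $\mathbb{G}_{m}^{r}$, and let $q_{i}\in T(C)$ have $i$-th coordinate $p$ and all other coordinates $1$. Write $\Delta$ for the subgroup of $\Gamma\times T(C)$ generated by the elements $(g_{i},q_{i})$. Then
\[Y=(X\times T)/\Delta\]
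is a compact connected manifold on which $(\Gamma\times T(C))/\Delta$ acts faithfully, and $\Aut^{0}(Y)=T(C)$. In particular $\Gamma/Z$ embeds into $\Pi(Y)$.
\end{prop}
\begin{proof}
Let $z_{1},\ldots,z_{r}$ be the coordinates on $T$. The map $(\log|z_{i}|)_{i}:X\times T\rightarrow\mathbb{R}^{r}$ is proper, and it transforms the action of $\Delta$ into the action of a lattice by translations. So $\Delta$ acts freely and properly with compact quotient, and $Y$ is a compact connected manifold. As $\Delta$ is central in $\Gamma\times T(C)$, this group acts on $Y$. The kernel of the action is $\Delta$, since $X\times T$ is connected. The group $T(C)$ meets $\Delta$ trivially, so it embeds into $\Aut(Y)$. Its image lies in $\Aut^{0}(Y)$, because the action of $T$ is a family of automorphisms.\par
Next we determine the vector fields on $Y$. The fields $z_{i}\partial/\partial z_{i}$ descend to fields $\xi_{1},\ldots,\xi_{r}$ on $Y$. Pull back an arbitrary vector field on $Y$ to $X\times T$. Its component along $X$ vanishes on $X\times\{z\}$ for every $z\in T(C)$, by the hypothesis on $X$. So the field is $\sum h_{i}\xi_{i}$ for some analytic functions $h_{i}$ on $Y$, and these are constant.\par
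Now let $f$ be a family of automorphisms of $Y$ over a connected manifold $S$, and let $s'\in S(C)$. We have to show that $f_{s}f_{s'}^{-1}\in T(C)$ for every $s\in S(C)$. We may assume that $f_{s'}$ is the identity. Passing to the universal covering, we may also assume that $S$ is simply connected. Let $v$ be a tangent vector at $s\in S(C)$. The derivative of $f$ in the direction $v$, composed with $f_{s}^{-1}$, is a vector field on $Y$. It is therefore of the form $\sum a_{i}(v)\xi_{i}$ with $a_{i}(v)\in C$.\par
Let $y\in Y(C)$ be the image of a point $(x,z)$. The morphism $S\rightarrow Y$, $s\mapsto f_{s}(y)$, lifts to a morphism
\[S\rightarrow X\times T,\qquad s\mapsto(\alpha(s),\beta(s)z),\]
with $\alpha(s')=x$ and $\beta(s')=1$. By the previous paragraph we have $d\alpha(v)=0$ and $(d\beta_{i}/\beta_{i})(v)=a_{i}(v)$ for every $v$. So $\alpha$ is constant. Moreover the forms $d\beta_{i}/\beta_{i}$ do not depend on $(x,z)$, and since $\beta(s')=1$, neither does $\beta$. Thus $f_{s}$ agrees with the action of $\beta(s)\in T(C)$ on all $C$-points of $Y$, and so $f_{s}=\beta(s)$. This proves $\Aut^{0}(Y)=T(C)$.\par
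Finally, the quotient of $(\Gamma\times T(C))/\Delta$ by $T(C)$ is $\Gamma/Z$.
\end{proof}

\begin{cor}\label{main_cor}
There is a compact connected manifold $Y$ of dimension $5$ with $\Aut^{0}(Y)\cong C^{\times}$, and a subgroup of $\Aut(Y)$ isomorphic to $\Q_{p}/\Z_{p}$ which meets $\Aut^{0}(Y)$ trivially.
\end{cor}
\begin{proof}
For $s\in\Z[1/p]$ put
\[u(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}.\]
By Theorem \ref{main_thm} the group $\Gamma=u(\Z[1/p])$ acts faithfully on the fourfold $X_{2}$. Apply Proposition \ref{suspension} with $Z=u(\Z)$ and $g_{1}=u(1)$. We obtain a fivefold $Y$ with $\Aut^{0}(Y)=C^{\times}$.\par
Choose a compatible system of $p$-power roots of $p$ in $C$, that is, a homomorphism $s\mapsto p^{s}$ from $\Z[1/p]$ to $C^{\times}$ sending $1$ to $p$. The element $(u(s),p^{s})$ lies in $\Delta$ if $s\in\Z$, and it has nontrivial image in $\Gamma/Z\subset\Pi(Y)$ if $s\notin\Z$. So these elements form a subgroup of $\Aut(Y)$ which is isomorphic to $\Z[1/p]/\Z\cong\Q_{p}/\Z_{p}$ and meets $\Aut^{0}(Y)$ trivially.
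\end{proof}

\begin{rmk}
Only Theorem \ref{main_thm} is specific to the $p$-adic setting. Over the complex numbers, multiplication by $p$ expands the fibers of the universal vector extension, and Lemma \ref{contraction} has no counterpart. We do not know whether $\Z[1/p]$ can act faithfully on a compact complex manifold without nonzero vector fields.
\end{rmk}

\section{Larger groups of components}
Other subgroups of $\GL_{n}(\Z[1/p])$ can be used in Proposition \ref{suspension}. We first show that the rank of the unbounded torsion can be asymptotically as large as the dimension.

\begin{cor}\label{rank_cor}
For every $m\geq 1$ there is a compact connected manifold $Y$ of dimension $m^{2}+4m$ such that $\Pi(Y)$ contains $(\Q_{p}/\Z_{p})^{m^{2}}$.
\end{cor}
\begin{proof}
Let $\Gamma\subset\GL_{2m}(\Z[1/p])$ be the abelian group of block matrices
\[\begin{pmatrix}I_{m}&M\\0&I_{m}\end{pmatrix},\]
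and let $Z\cong\Z^{m^{2}}$ be the subgroup on which $M$ has integral entries. The group $\Gamma$ contains no nontrivial scalar matrix, so it acts faithfully on $X_{2m}$ by Theorem \ref{main_thm}. We have $\Gamma/Z\cong(\Q_{p}/\Z_{p})^{m^{2}}$, and Proposition \ref{suspension} applies.
\end{proof}

Unbounded torsion also occurs inside finitely presented subgroups.

\begin{cor}\label{abels_cor}
There is a compact connected manifold $Y$ of dimension $9$ such that $\Pi(Y)$ has a finitely presented solvable subgroup containing $\Q_{p}/\Z_{p}$. This subgroup is not residually finite. In particular $\Pi(Y)$ is not linear over any field.
\end{cor}
\begin{proof}
Let $\Gamma\subset\GL_{4}(\Z[1/p])$ be the group of upper triangular matrices with diagonal $(1,p^{a},p^{b},1)$, where $a,b\in\Z$. Abels \cite{abels} proves that this solvable group is finitely presented. The matrices $I_{4}+se_{14}$, $s\in\Z[1/p]$, are central in $\Gamma$; here $e_{14}$ is the matrix unit. Let $Z$ be generated by $I_{4}+e_{14}$. Then $\Gamma/Z$ is finitely presented and contains $\Z[1/p]/\Z$. The group $\Gamma$ contains no nontrivial scalar matrix, so it acts faithfully on $X_{4}$. Proposition \ref{suspension} gives a manifold $Y$ of dimension $9$ with $\Gamma/Z\subset\Pi(Y)$.\par
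A divisible subgroup dies in every finite quotient, so $\Gamma/Z$ is not residually finite. The last assertion follows from Malcev's theorem that finitely generated linear groups are residually finite.
\end{proof}

\end{document}
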